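# On a direct solution of multistopping problems for Poisson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of choosing $m$ points of a planar Poisson process, one after another, so that the best of them has maximal expectation. Faller and Rüschendorf showed that the optimal stopping times are of threshold type and that the stopping curves solve a system of first order differential equations. We give a short self-contained proof of this theorem, allowing infinite intensity at the lower boundary and the boundary value $-\infty$. The optimality equation is solved by Picard iteration, its solution is identified by the compensation formula, and the boundary is reached by a monotone limit. No discretization and no results on one-stopping problems are needed. The same equation gives a short proof of the approximation theorem for dependent sequences.

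## 1. Introduction

Let $N=\sum_k\delta_{(\tau_k,Y_k)}$ be a Poisson process on $[0,1]\times(c,\infty)$, where the value $Y_k$ is observed at time $\tau_k$. Given a guarantee value $x\ge c$, the $m$-stopping problem asks for stopping times $T_1<\dots<T_m$ with

$$E[\overline Y_{T_1}\vee\dots\vee\overline Y_{T_m}\vee x]=\sup, \tag{1.1}$$

where $\overline Y_T$ is the value observed at time $T$. The main result of Faller and Rüschendorf (2011b), cited below as FR, is the solution of (1.1) in their Theorem 3.3. Our aim is a simpler proof of that theorem.

Differential equations for one stop in a Poisson stream go back to Karlin (1962), Elfving (1967) and Siegmund (1967). The recursive treatment of several stops is due to Haggstrom (1967), and Saario and Sakaguchi (1992) studied it for streams of finite intensity. Infinite intensities were treated for $m=1$ by Kühne and Rüschendorf (2000) and Faller and Rüschendorf (2011a). For a survey, see Rüschendorf (2016).

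The proof in FR starts from discrete stopping problems with random initial time and random guarantee. It passes to continuous time by dyadic approximation, with continuity of the limit taken from Faller (2009). It then transforms $N$, checks a separation condition for the transformed process, and applies the one-stopping theory to obtain the differential equation and uniqueness.

We solve the equation first, which makes all of these steps unnecessary. The proof rests on three observations.

1. For $x>c$ only finitely many points matter. The optimality equation is then Lipschitz, and one identity shows that its solution is the value.
2. If $m$ stops are better than $m-1$, an optimal rule uses its last stop with positive probability. A higher point may still follow, so $m+1$ stops are better than $m$.
3. This strict inequality keeps the thresholds away from $c$. Hence the optimal rules converge path by path as $x\downarrow c$.

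Verification by compensators is a standard method in the control of point processes [see Brémaud (1981)]. Truncation by a finite guarantee, followed by a limit, is used by Gnedin (2026) for one stop in the homogeneous process, where the limiting curves are explicit. The contribution here is to combine these devices with observations 2 and 3, which makes them work for every $m$ and general intensities.

Section 2 contains three preparatory propositions, and Section 3 proves the theorem. Two points in its original wording need care: a regularity assumption on the intensity is implicit, and the differential equation can fail on a null set of times. Remark 3.2 gives an example for each. Section 4, which the main proof does not use, derives the approximation result (Theorem 5.2 of FR), with two corrections explained in Remark 4.3.

## 2. The optimality equation

Let $c\in[-\infty,\infty)$. The intensity measure $\mu$ of $N$ has a Lebesgue density $g$, and

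$$\Lambda(x):=\mu([0,1]\times(x,\infty))<\infty\qquad\text{for }x>c.$$

Almost surely the $\tau_k$ are distinct and lie in $(0,1)$. Stopping times take values in $[0,1]$ and refer to the natural filtration $(\mathcal A_t)$ of $N$. We write $S<T$ if $S<T$ on $\{S<1\}$ and $T=1$ on $\{S=1\}$, and we set $\inf\varnothing:=1$. Let $\overline Y_T:=Y_k$ if $T=\tau_k$, and $\overline Y_T:=-\infty$ if there is no point at time $T$.

The *optimal $m$-stopping curves* are

$$u^m(t,x):=\sup\{E[\overline Y_{T_1}\vee\dots\vee\overline Y_{T_m}\vee x]:t<T_1<\dots<T_m\},\qquad x\in[c,\infty),$$

with $u^0(t,x)=u^m(1,x)=x$. Put $u^m(t):=u^m(t,c)$ and $M:=\sup_kY_k$. Throughout we assume the boundedness and separation conditions

$$EM^+<\infty, \tag{B}$$

$$u^1(t)>c\qquad\text{for }t\in[0,1). \tag{S}$$

For $y\ge x>c$ we have $P(M>y)=1-e^{-\Lambda(y)}\ge e^{-\Lambda(x)}\Lambda(y)$. Thus (B) gives

$$C_x:=\int(y-x)^+\,\mu(dr,dy)=\int_x^\infty\Lambda(y)\,dy<\infty. \tag{2.1}$$

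By definition, $u^m(t,x)$ is nondecreasing in $m$ and $x$, is nonincreasing in $t$, and lies between $x$ and $E[M\vee x]$. Every reward $R\le M$ satisfies $(y-x)1_{\{M\le x\}}\le R\vee y-R\vee x\le y-x$ for $x<y$. Therefore

$$e^{-\Lambda(x)}(y-x)\le u^m(t,y)-u^m(t,x)\le y-x,\qquad c<x<y. \tag{2.2}$$

In particular, $u^m$ is Borel and strictly increasing in $x$.

Our one tool from the theory of point processes is the *compensation formula* [Jacod and Shiryaev (2003), II.1.8 and II.1.21]. If $S\le T$ are stopping times, $Z$ is $\mathcal A_S$-measurable and $h\ge0$ is Borel, then

$$E\sum_{S<\tau_k\le T}h(\tau_k,Y_k,Z)=E\int_{(S,T]}h(r,y,Z)\,\mu(dr,dy). \tag{2.3}$$

Here and below, a $\mu$-integral over a time interval $I$ is taken over $I\times(c,\infty)$.

The *optimality equation* for $m\ge1$ stops is

$$w(t)-w(s)=\int_{(t,s]}\bigl(u^{m-1}(r,y)-w(r)\bigr)^+\mu(dr,dy),\qquad 0\le t\le s<1. \tag{E$_m$}$$

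Solutions are understood to be continuous maps $w:[0,1]\to[-\infty,\infty)$ that are finite on $[0,1)$. If $w(1)$ is finite, the equation extends to $s=1$.

**Proposition 2.1 (Comparison of solutions).** *Let $w$ solve $(\mathrm E_j)$ and $\tilde w$ solve $(\mathrm E_m)$, where $j\le m$ and $w(1)\le\tilde w(1)\in\mathbb R$. Then $w\le\tilde w$. This remains true if both integrals are restricted to $\{y>x\}$.*

*Proof.* Suppose that $w(t)>\tilde w(t)$, and let $s$ be the first later time at which the two functions agree. On $(t,s)$ the integrand for $w$ is at most that for $\tilde w$. Hence $w(t)-w(s)\le\tilde w(t)-\tilde w(s)$, a contradiction. $\square$

**Proposition 2.2 (Verification for one stop).** *Let $S$ be a stopping time, let $x>c$, and let $Z\ge x$ be real and $\mathcal A_S$-measurable. Let $w$ be a Borel function such that, for every value $z$ of $Z$, the curve $w(\cdot,z)$ solves $(\mathrm E_m)$ with $w(1,z)=z$ and $w(\cdot,z)\ge u^{m-1}(\cdot,z)$. Then*

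$$E\,u^{m-1}(T,\overline Y_T\vee Z)\le E\,w(S,Z)\qquad\text{for all stopping times }T>S.$$

*Equality holds for $T^*:=\inf\{\tau_k>S:u^{m-1}(\tau_k,Y_k)>w(\tau_k,Z)\}$, and $\overline Y_{T^*}>Z$ on $\{T^*<1\}$.*

*Proof.* All terms are bounded below, so $(\mathrm E_m)$ and (2.3) give

$$E\,w(S,Z)=E\Bigl[w(T,Z)+\sum_{S<\tau_k\le T}\bigl(u^{m-1}(\tau_k,Y_k)-w(\tau_k,Z)\bigr)^+\Bigr]. \tag{2.4}$$

The bracket is at least $u^{m-1}(T,\overline Y_T\vee Z)$. If $\overline Y_T\le Z$, this follows from $w\ge u^{m-1}$. Otherwise it follows by keeping only the summand with $\tau_k=T$.

A positive summand requires $Y_k>Z\ge x$. There are finitely many such points, so $T^*$ is a stopping time with $T^*>S$. If $T=T^*<1$, only the last summand is positive, and the bracket equals $u^{m-1}(T,\overline Y_T)$. If $T=T^*=1$, the bracket equals $Z=u^{m-1}(1,Z)$. $\square$

Define

$$t_0(x):=\inf\{t:\mu((t,1]\times(x,\infty))=0\},\qquad A:=\{(t,x):t<t_0(x)\}.$$

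Thus $(t,x)\in A$ exactly when a point above $x$ arrives after time $t$ with positive probability.

Almost surely all points of $N$ lie in $A$. Indeed, let $(t,y)\notin A$ with $y>c$. Either $(t,y)$ lies in one of the $\mu$-null rectangles $[t_0(q),1]\times(q,\infty)$ with $q>c$ rational, or $t_0(y)\le t\le t_0(y-)$. Points of the second kind form the completed graph of a monotone function, which is Lebesgue null.

**Proposition 2.3 (Gain from an additional stop).** *Let $m\ge1$ and $x\ge c$. If $u^m(t,x)>u^{m-1}(t,x)$ and the supremum $u^m(t,x)$ is attained, then $u^{m+1}(t,x)>u^m(t,x)$.*

*Proof.* Take optimal $T_1,\dots,T_m$ and put $Z_\ell:=x\vee\overline Y_{T_1}\vee\dots\vee\overline Y_{T_\ell}$. The reward $Z_m$ is integrable. The event $B:=\{Z_m>Z_{m-1}\}$ has positive probability, since otherwise $m-1$ stops would achieve $u^m(t,x)$.

On $B$, the pair $(T_m,Z_m)$ is a point of $N$ and so lies in $A$. By (2.3),

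$$E\bigl[1_B\,N((T_m,1]\times(Z_m,\infty))\bigr]=E\bigl[1_B\,\mu((T_m,1]\times(Z_m,\infty))\bigr]>0.$$

Stopping once more on $B$, at the first later point above $Z_m$, therefore strictly increases the expected reward. $\square$

## 3. $m$-stopping of Poisson processes

Let $\xi^m(t,\cdot):[u^m(t),\infty)\to[c,\infty)$ be the inverse of $u^m(t,\cdot)$; its existence is shown in the proof below. Put $\gamma^m(t,x):=\xi^{m-1}(t,u^m(t,x))$, so that

$$y>\gamma^m(t,x)\iff u^{m-1}(t,y)>u^m(t,x). \tag{3.1}$$

The threshold stopping times $T^m_\ell=T^m_\ell(t,x)$ are

$$\begin{aligned}T_1^m&:=\inf\{\tau_k>t:Y_k>\gamma^m(\tau_k,x)\},\\ T_\ell^m&:=\inf\{\tau_k>T^m_{\ell-1}:Y_k>\gamma^{m-\ell+1}(\tau_k,\overline Y_{T^m_{\ell-1}}\vee x)\},\qquad 2\le\ell\le m.\end{aligned} \tag{3.2}$$

Finally, let $N^m:=\sum_k\delta_{(\tau_k,u^{m-1}(\tau_k,Y_k))}$ and $G(t,y):=\int_y^\infty g(t,z)\,dz$.

**Theorem 3.1 (Optimal $m$-stopping of Poisson processes; FR, Theorem 3.3).** *Assume (B) and (S). Let $m\ge1$ and $(t,x)\in[0,1)\times[c,\infty)$.*

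(a) *The stopping times (3.2) are optimal, and*

$$u^m(t,x)=E[\overline Y_{T_1^m}\vee\dots\vee\overline Y_{T_m^m}\vee x]=E\,u^{m-1}(T_1^m,\overline Y_{T_1^m}\vee x).$$

(b) *On $A$ we have $u^m(t,x)>u^{m-1}(t,x)$, and off $A$ both sides equal $x$. In particular, $u^m(t)>u^{m-1}(t)$. Moreover, $u^m(\cdot,x)$ is the optimal one-stopping curve of $N^m$ for the guarantee value $x$.*

(c) *The curve $w=u^m(\cdot,x)$ is continuous on $[0,1]$, is locally absolutely continuous on $[0,1)$, and solves*

$$w'(t)=-\int_{w(t)}^\infty G(t,\xi^{m-1}(t,y))\,dy\quad\text{a.e.},\qquad w(1)=x. \tag{3.3}$$

*If $G$ is continuous, the equation holds at every $t<1$ at which the functions $s\mapsto\int_a^\infty G(s,y)\,dy$, $a>c$, are finite and continuous.*

(d) *For $x>-\infty$, the solution of (3.3) is unique. It is also unique for $x=c=-\infty$ and $m\ge2$, provided that*

$$\liminf_{s\uparrow1}\frac{u^1(s)}{b(s)}<\infty,\qquad\text{where } b(s):=E\sup_{\tau_k>s}Y_k. \tag{3.4}$$

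In (d), solutions have the regularity stated in (c). This includes classical solutions, since a monotone, everywhere differentiable function is locally absolutely continuous. Every solution satisfies $w(t)\ge u^{m-1}(t)$, as otherwise the right side of (3.3) is undefined.

*Proof.* Until the inverses are available, we read (3.2) through the right side of (3.1).

*Step 1: Guarantee values $x>c$.* We show by induction on $m$ that $u^m(\cdot,x)$ solves $(\mathrm E_m)$ and that (a) holds. By (2.1) and (2.2), the formula

$$(\Phi w)(t):=x+\int_{(t,1]}1_{\{y>x\}}\bigl(u^{m-1}(r,y)-w(r)\bigr)^+\mu(dr,dy)$$

defines a map of $C[0,1]$ into itself. Its $k$th iterate has Lipschitz constant at most $\Lambda(x)^k/k!$, so it has a fixed point $w$.

For a function lying above $u^{j-1}(\cdot,x)$, the restriction to $\{y>x\}$ does not change $(\mathrm E_j)$. For $m\ge2$, the curve $u^{m-1}(\cdot,x)$ therefore solves the restricted equation $(\mathrm E_{m-1})$, and Proposition 2.1 gives $w\ge u^{m-1}(\cdot,x)$. For $m=1$ this inequality is obvious. Hence $w$ solves $(\mathrm E_m)$.

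Let $t<T_1<\dots<T_m$ and $Z_\ell:=x\vee\overline Y_{T_1}\vee\dots\vee\overline Y_{T_\ell}$. Applying Proposition 2.2 to $w,u^{m-1},\dots,u^1$ in turn gives

$$w(t)\ge E\,u^{m-1}(T_1,Z_1)\ge E\,u^{m-2}(T_2,Z_2)\ge\dots\ge EZ_m.$$

Equality holds throughout for the successive times $T^*$. Thus $w=u^m(\cdot,x)$. Each value accepted by these times exceeds the current guarantee, so they are the times (3.2). This proves (a), and also

$$E\,u^{m-1}(T,\overline Y_T\vee x)\le u^m(t,x)\qquad\text{for all }T>t. \tag{3.5}$$

*Step 2: The guarantee value $x=c$.* We prove by induction that, for all $t<1$,

$$\lim_{x\downarrow c}u^m(t,x)=u^m(t)<u^{m+1}(t), \tag{3.6}$$

and obtain $(\mathrm E_m)$ and (a) along the way. For $m=0$, (3.6) is (S). Assume it for $m-1$, and put $w(t):=\lim_{x\downarrow c}u^m(t,x)$.

For $t<1$ we have $w(t)\ge u^m(t)>u^{m-1}(t)$, so $w(t)$ is finite. By monotone convergence, $w$ satisfies $(\mathrm E_m)$, and hence it is continuous on $[0,1)$. Continuity at $1$ follows from $c\le w\le u^m(\cdot,x)$ for all $x>c$.

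Fix $s<1$. The relatively open sets $\{r\in[0,s]:u^{m-1}(r,y)<w(r)\}$ increase as $y\downarrow c$, and by the induction hypothesis they cover $[0,s]$. So one of them equals $[0,s]$. Consequently, only finitely many points up to time $s$ satisfy $u^{m-1}(\tau_k,Y_k)>w(\tau_k)$, and

$$T:=\inf\{\tau_k>t:u^{m-1}(\tau_k,Y_k)>w(\tau_k)\}$$

is a stopping time with $T>t$.

Stop at $T$ and continue as in (3.2). Let $R_c$ be the resulting reward, including the guarantee, and put $V_c:=u^{m-1}(T,\overline Y_T\vee c)$. Let $R_x$ and $V_x$ be the same quantities for the optimal rule with guarantee $x>c$.

Recall that $u^m(\cdot,x)\downarrow w$. If $T<1$, then for $x$ close to $c$ both rules accept the same first point, and hence the same later points. If $T=1$, neither accepts a point. In both cases $R_x\to R_c$ and $V_x\to V_c$. For $c<x\le x_1$, all these variables are bounded above by $u^{m-1}(0,x_1)+(M-x_1)^+$, which is integrable. Since $ER_x=EV_x=u^m(t,x)$, Fatou's lemma gives

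$$w(t)\le ER_c\le u^m(t)\le w(t)\qquad\text{and}\qquad w(t)\le EV_c.$$

Thus $w=u^m(\cdot,c)$, and the rule is (3.2) and is optimal. Letting $x\downarrow c$ extends (3.5) to $x=c$, so $EV_c=u^m(t)$. This proves (a). Proposition 2.3 now gives $u^{m+1}(t)>u^m(t)$, which completes the induction.

By (2.2) and (3.6), $u^m(t,\cdot)$ is a continuous increasing bijection onto $[u^m(t),\infty)$, so $\xi^m$ exists. Being monotone and continuous in each variable, $u^m$ is jointly continuous. Strict monotonicity in $x$ then makes $\xi^m$ continuous on $\{(t,y):y>u^m(t)\}$. In view of (3.6),

$$\gamma^m\text{ is continuous and greater than }c\text{ on }[0,1)\times[c,\infty). \tag{3.7}$$

*Step 3: Proof of (b).* Off $A$, almost surely no point above $x$ follows time $t$, so $u^m(t,x)=x$ for all $m$. By (S), it follows that $(t,c)\in A$ for all $t<1$.

On $A$ we have $u^1(t,x)>x$. For $x=c$ this is (S), and for $x>c$ one stops at the first point above $x$. By (a) and Proposition 2.3, the strict inequality passes to all $m$.

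The process $N^m$ generates the same filtration as $N$. Its reward at time $T$, with guarantee $x$, is at most $u^{m-1}(T,\overline Y_T\vee x)$, with equality for $T=T_1^m$. The last assertion thus follows from (3.5) and (a).

*Step 4: Proof of (c).* For real $v\ge u^{m-1}(r)$, Fubini's theorem gives

$$\int_c^\infty\bigl(u^{m-1}(r,y)-v\bigr)^+g(r,y)\,dy=\int_v^\infty G(r,\xi^{m-1}(r,z))\,dz.$$

So $(\mathrm E_m)$ is the integrated form of (3.3), and the first assertion is proved.

For the second, write the integral in (3.3) at time $s$ as

$$\int_0^\infty G\bigl(s,\xi^{m-1}(s,w(s)+z)\bigr)\,dz.$$

The integrand is continuous in $s$. By (3.7) and (2.2), there is an $a>c$ such that it is at most $G(s,a+z)$ for $s$ near $t$. These majorants and their integrals converge as $s\to t$. By generalized dominated convergence, the integral is continuous at $t$, and so (3.3) holds there.

*Step 5: Proof of (d).* Let $w$ solve (3.3), and hence $(\mathrm E_m)$. For $x>-\infty$, Proposition 2.1 gives uniqueness. For $x=-\infty$, it gives $w\le u^m(\cdot,x')$ for all real $x'$, so $w(t)\le u^m(t)$ by (3.6).

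For the reverse inequality, let $T:=T_1^m(t,-\infty)$ and let $R$ be the optimal reward. Since $R$ is integrable, $T<1$ almost surely. For $t<s<1$, identity (2.4) on the interval $(t,T\wedge s]$ gives

$$w(t)\ge E[u^{m-1}(T,\overline Y_T);\,T\le s]+w(s)P(T>s).$$

By (a), the first term tends to $u^m(t)$ as $s\uparrow1$.

We have $b(s)\downarrow-\infty$, and $w(s)\ge u^{m-1}(s)\ge u^1(s)$ because $m\ge2$. By (3.4), there is a $K>0$ such that $w(s)\ge Kb(s)$ along a sequence $s\uparrow1$. The points after time $s$ are independent of $\{T>s\}$, so along this sequence

$$w(s)P(T>s)\ge K\,E\Bigl[\sup_{\tau_k>s}Y_k;\,T>s\Bigr]\ge K\,E[R;\,T>s]\to0.$$

Hence $w(t)\ge u^m(t)$. $\square$

**Remark 3.2.** (i) FR presuppose the density of $\mu$ in their differentiability condition (D), but do not list it in the theorem. Some such assumption is necessary. If $c=0$ and points arrive at unit rate on the line $y=2-t$, then the first point is the best, so $u^2=u^1$ and (b) fails. Steps 1–3 use only that $\mu$ vanishes on vertical lines and outside $A$.

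(ii) Condition (D) requires that $G$ be continuous and that $yG(t,y)\to0$ as $y\to\infty$ for each $t$. FR assume it for (c), whereas (3.3) holds without it. On the other hand, (D) does not make the equation valid at every single time. Take $c=0$ and

$$G(t,y)=e^{-y}+\alpha(t)e^{-\alpha(t)y},\qquad\alpha(t):=|t-\tfrac12|.$$

Then (B), (S) and (D) hold. By $(\mathrm E_1)$, the curve $w=u^1(\cdot,x)$ satisfies $w'=-e^{-w}-e^{-\alpha w}$ everywhere. At $t=\frac12$, however, the right side of (3.3) is $-e^{-w}$. The qualification in (c) therefore cannot be omitted.

## 4. Approximation of $m$-stopping problems

Let $X_1^n,\dots,X_n^n$ be real random variables with natural filtration $\mathcal F^n$, and assume that

$$N_n:=\sum_i\delta_{(i/n,X_i^n)}\xrightarrow{d}N\qquad\text{on }[0,1]\times(c,\infty].$$

Define

$$u_n^m(t,x):=\operatorname*{ess\,sup}_{tn<T_1<\dots<T_m\le n}E[X^n_{T_1}\vee\dots\vee X^n_{T_m}\vee x\mid\mathcal F^n_{\lfloor tn\rfloor}],$$

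with value $x$ if $m=0$ or fewer than $m$ observations remain.

We consider two rules started after time $tn$ with guarantee $x$. Suppose that $j$ stops remain and that $z$ is the best value so far, including $x$. The observation $y=X_i^n$ at time $s=i/n$ is accepted if $i=n-j+1$ (a *forced* stop), or if

$$\text{(I)}\quad y>\gamma^j(s,z),\qquad\text{respectively}\qquad\text{(II)}\quad u_n^{j-1}(s,y)>u_n^j(s,z).$$

Denote the stopping times by $\hat T_\ell^n$ for (I) and by $T_\ell^n$ for (II). Rule (II) is the optimal rule given by backward induction. An additional stop never lowers the value, so in both rules an unforced stop accepts only values $y>z$.

The following conditions are those of FR.

**(A)** For $0\le s<t\le1$ and $y>c$,
$$P\Bigl(\max_{s<i/n\le t}X_i^n\le y\Bigm|\mathcal F^n_{\lfloor sn\rfloor}\Bigr)\xrightarrow{P}P\Bigl(\sup_{s<\tau_k\le t}Y_k\le y\Bigr).$$

**(U)** The variables $(\max_iX_i^n)^+$ are uniformly integrable.

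**(L$^m$)** There are nonincreasing functions $v_n$, converging pointwise to $\gamma^m(\cdot,-\infty)$, which replace the first threshold in (I) when $x=-\infty$ and satisfy, for every starting time $t<1$,
$$\lim_{s\uparrow1}\limsup_n\bigl|E[X^n_{\hat T_1^n};\,\hat T_1^n>sn]\bigr|=0.$$

Call a sequence of rules with deterministic acceptance criteria *consistent* if the following holds. Whenever $(s_n,y_n,z_n)\to(s,y,z)$ with $s<1$, $y\in[-\infty,\infty)$ and $y\ne\gamma^j(s,z)$, the value $y_n$ is eventually accepted if $y>\gamma^j(s,z)$ and eventually rejected otherwise. Here $z_n=z=x$ for $j=m$, and $z>c$ for $j<m$.

Rule (I) is consistent by (3.7). This includes the case $x=-\infty$, since monotone functions with a continuous pointwise limit converge locally uniformly.

The next proposition corresponds to Proposition 5.1 of FR and, for $m=1$, goes back to Kühne and Rüschendorf (2000).

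**Proposition 4.1 (Convergence of threshold rules).** *The stopping times $S^n_\ell$ of a consistent sequence of rules satisfy*

$$\bigl(S_\ell^n/n,\ X^n_{S_\ell^n}\vee c\bigr)_{\ell\le m}\xrightarrow{d}\bigl(T_\ell^m(t,x),\ \overline Y_{T_\ell^m(t,x)}\vee c\bigr)_{\ell\le m}.$$

*Proof.* By Skorohod's representation, we may assume that $N_n\to N$ almost surely. Graphs are $\mu$-null, so by (2.3) almost surely no point of $N$ lies on the threshold that (3.2) applies to it. Also, no point occurs at time $t$ or $1$. We argue pathwise, by induction on $\ell$.

Suppose that the first $\ell-1$ choices converge to points of $N$, and fix $s<1$ that is not the time of a point. By (3.7), the $\ell$th limiting threshold exceeds some $a>c$ on $[0,s]$, and we may take $a$ different from all $Y_k$. By consistency and compactness, for large $n$ all observations of size at most $a$ are rejected up to time $s$.

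The other observations converge, in their time order, to the finitely many points of $N$ above $a$. Eventually they receive the same decisions as their limits. Hence the $\ell$th choice converges if $T_\ell^m<1$.

If $T_\ell^m=1$, the $\ell$th and all later rescaled stopping times tend to $1$. The accepted values then have upper limit at most $c$, because $N$ has no point at time $1$. $\square$

**Theorem 4.2 (Approximation of $m$-stopping problems).** *Assume (A) and (U), and also (L$^m$) if $c=-\infty$. In (b) and (c), let $t=0$ and $x=c$.*

(a) *For $(t,x)\in[0,1)\times[c,\infty)$, we have $u_n^m(t,x)\to u^m(t,x)$ in $L^1$.*

(b) *If $X_1^n,\dots,X_n^n$ are independent, the convergence in Proposition 4.1 holds for the optimal times $T_\ell^n$. If in addition $c\in\mathbb R$ and $X^n_{n-i}\xrightarrow{P}c$ for $0\le i<m$, then $X^n_{T^n_\ell}\vee c$ may be replaced by $X^n_{T^n_\ell}$.*

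(c) *If $c\in\mathbb R$, assume that $X_n^n\to c$ in $L^1$. Then $E\max_\ell X^n_{T_\ell^n}$ and $E\max_\ell X^n_{\hat T_\ell^n}$ both tend to $u^m(0)$.*

*Proof.* (a) *Upper bound.* Like FR, we use block maxima, but $(\mathrm E_m)$ spares us the solution of a stopping problem for them. Let $x>c$ and $\delta>0$. Split $(t,1]$ into finitely many intervals $I_i=(a_{i-1},a_i]$ with $\mu(I_i\times(x,\infty))\le\delta$. Let $M_i^n$ and $M_i$ be the largest values of the sequence and of $N$ in $I_i$. Put

$$\mathcal G_i:=\mathcal F^n_{\lfloor a_in\rfloor},\qquad \kappa_i:=\int_{I_i}(y-x)^+d\mu,\qquad\eta_i^n:=\int_x^\infty\bigl|P(M_i^n>y\mid\mathcal G_{i-1})-P(M_i>y)\bigr|\,dy.$$

Then $E\eta_i^n\to0$, by (A) on bounded ranges of $y$ and by (U) and (B) for the tail.

For $j\ge1$ and $z\ge x$, let

$$\varphi(y):=\bigl(u^{j-1}(a_i,y\vee z)-u^j(a_i,z)\bigr)^+,\qquad\Delta:=u^j(a_{i-1},z)-u^j(a_i,z).$$

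By $(\mathrm E_j)$ and (2.2), $\Delta\le\kappa_i$. For $r\in I_i$, monotonicity in time gives

$$\varphi(y)\le\bigl(u^{j-1}(r,y)-u^j(r,z)\bigr)^++\Delta1_{\{y>x\}}.$$

Hence $E\varphi(M_i)\le\int_{I_i}\varphi\,d\mu\le\Delta+\delta\kappa_i$. Since $\varphi$ is 1-Lipschitz and vanishes below $x$, it follows that

$$E[\varphi(M_i^n)\mid\mathcal G_{i-1}]\le\Delta+\delta\kappa_i+\eta_i^n, \tag{4.1}$$

simultaneously for all $j$ and $z$.

For an arbitrary rule, let $J_i$ be the number of stops left and $Z_i$ the guarantee after block $i$, and put $U_i:=u^{J_i}(a_i,Z_i)$. With $(j,z)=(J_{i-1},Z_{i-1})$, we have $U_i\le u^j(a_i,z)+\varphi(M_i^n)$ if $j\ge1$, and $U_i=U_{i-1}$ if $j=0$. By (4.1),

$$E[U_i\mid\mathcal G_{i-1}]\le U_{i-1}+\delta\kappa_i+\eta_i^n.$$

The sequence $(U_i)$ starts at $u^m(t,x)$ and ends at the reward. Therefore

$$u_n^m(t,x)\le u^m(t,x)+\delta C_x+\sum_iE[\eta_i^n\mid\mathcal G_0].$$

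Letting $n\to\infty$ and then $\delta\downarrow0$ gives $E(u_n^m(t,x)-u^m(t,x))^+\to0$. This extends to $x=c$ by monotonicity and (3.6).

*Lower bound.* Let $\hat R_n$ be the reward of rule (I) and $R$ that of (3.2), both including $x$. For real $x$, Proposition 4.1 and (U) give $E\hat R_n\to ER=u^m(t,x)$. For $x=-\infty$, we use

$$E\hat R_n\ge E[\hat R_n;\,\hat T_1^n\le sn]+E[X^n_{\hat T_1^n};\,\hat T_1^n>sn].$$

For large $n$ we have $\hat R_n\ge v_n(s)$ on the first event, so the first term converges to $E[R;\,T_1^m\le s]$. Now let $s\uparrow1$ and apply (L$^m$). In both cases,

$$\liminf_nEu_n^m(t,x)\ge\liminf_nE\hat R_n\ge u^m(t,x).$$

Together with the upper bound, this proves (a).

(b) The functions $u_n^j$ are now deterministic and monotone in each variable. By (a), which uses (L$^m$) only for $x=-\infty$, they converge to $u^j$ locally uniformly on $[0,1)\times(c,\infty)$. Likewise, $u_n^m(\cdot,c)\to u^m(\cdot,c)$ locally uniformly on $[0,1)$.

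Comparing $y_n$ with a fixed level strictly between $y\vee c$ and $\gamma^j(s,z)$, and using (3.1), shows that rule (II) is consistent. So Proposition 4.1 applies. The last assertion holds because values below $c$ are accepted only at forced stops.

(c) By the proof of (a), the expected rewards of both rules, including the guarantee $c$, tend to $u^m(0)$. For real $c$, the guarantee matters only if the last stop is forced at time $n$. It then adds at most $|X_n^n-c|$. $\square$

**Remark 4.3.** Besides giving $L^1$-convergence in (a), Theorem 4.2 differs from Theorem 5.2 of FR in two places. First, FR write (L$^m$) without the modulus, but the modulus is needed for the uniform integrability that they deduce from this condition.

Second, they omit "$\vee\,c$" in (b) also when the region above $\gamma^m(\cdot,c)$ has infinite mass. This is correct for $\ell=1$, because then $T_1^m<1$ almost surely. It fails for $\ell=2$. Replacing $X^n_{n-m+2}$ by $c-1$ affects neither the limit $N$ nor (A) and (U), and the second stop is forced at that index with probability bounded away from zero.
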